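\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{On the homotopy invariance of the characteristic class of a star product on a symplectic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bieliavsky and Bonneau attach a star product to every formal deformation of a symplectic form, by inserting the deformation in Fedosov's recursion. Their theorem says that this identifies cohomology classes of deformations with equivalence classes of star products. We give a short proof, valid on any symplectic manifold $M$, which does not use the classification of star products. We show that two star products are equivalent exactly when they are the two ends of a star product on $M\times\R^2$. The theorem then reduces to the homotopy invariance of de Rham cohomology.
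\end{abstract}

\section{Introduction}
Two closed forms are cohomologous exactly when they are the two ends of a closed form on a cylinder. Equivalence of star products is usually decided in a quite different way, through \v Cech cocycles, gauge transformations of the Weyl bundle, or the extension of automorphisms from one order to the next. In this paper we show that a cylinder suffices for star products too. This gives a short proof of the theorem of Bieliavsky and Bonneau \cite{BB01}.

More precisely, let $(M,\omega)$ be a symplectic manifold, and let $\Omega=\omega+\hbar\omega_1+\cdots$ be a series of closed 2-forms. Substituting $\Omega$ for $\omega$ in Fedosov's product with zero characteristic class gives a star product $\star_{\Omega,\nabla}$, where $\nabla$ is an auxiliary connection. Theorem~\ref{MAIN} states that two such products are equivalent if and only if their forms are cohomologous, and that every star product is equivalent to one of them. It also states that, for cohomologous forms, Moser's formal diffeomorphism is an equivalence. In this last statement the diffeomorphism has to carry the connection along, a point that \cite{BB01} leaves implicit. With a fixed connection the statement is false (Remark~\ref{TORUS}).

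The proof has two steps. First, two star products on $M$ are equivalent if and only if they are joined by a star product on $M\times\R^2$ (Lemma~\ref{JOIN}). Second, any star product can be brought to the form $\star_{\Omega,\nabla}$ without changing anything on an open set where it already has that form (Lemma~\ref{NF}). Now a closed form on the cylinder gives a star product on the cylinder by Fedosov's formula, and the second lemma gives the way back. The only result of deformation quantization that we quote is Fedosov's existence theorem, which is needed to define $\star_{\Omega,\nabla}$.

The proof in \cite{BB01} is for compact $M$. It uses Borel's lemma, Hodge theory, a parametric Moser lemma and the inequivalence criterion of Bertelson, Cahen and Gutt \cite{BCG97}. Another route is to identify a product of this type with an ordinary Fedosov product, as Bursztyn, Dolgushev and Waldmann do in \cite[\S4]{BDW12} (see also \cite{Bon98}), and then to invoke the classification of star products \cite{NT95,Del95,Fed96,BCG97,GR99}. Both routes need one argument to construct equivalences, in particular between the products given by different connections, and a second argument to control all possible equivalences. Here a single linear differential equation changes the form and the connection at once, and an arbitrary equivalence is simply multiplied by a cut-off function.

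Several ingredients are borrowed. Without its relative clause, the induction in Lemma~\ref{NF} is the classical one of \cite{BCG97}. The differential equation in Lemma~\ref{JOIN} is a Heisenberg equation, as in \cite{Fed96}, and solving it is akin to the parallel transport of \cite{AMS16}. Comparing two objects through a cylinder is familiar from Chern--Weil theory. What is new, to our knowledge, is the cylinder criterion for equivalence and its combination with the relative normal form.

\section{Fedosov construction for formal symplectic forms}
This section contains nothing new. It fixes the notation and isolates the three properties of Fedosov's product that we use.

\subsection{Star products}
Define $X_f$ by $i_{X_f}\omega=df$, and put $\{f,g\}=\omega(X_f,X_g)$. For a 2-form $\alpha$, put $\alpha^\sharp(f,g)=\alpha(X_f,X_g)$. Every bivector field equals $\alpha^\sharp$ for a unique $\alpha$. Since $X_hf=\{f,h\}$ and $[X_f,X_g]=-X_{\{f,g\}}$, we have
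\begin{equation}\label{dalpha}
d\alpha(X_f,X_g,X_h)=\sum_{\rm cyclic}\Big(\{\alpha^\sharp(f,g),h\}+\alpha^\sharp(\{f,g\},h)\Big).
\end{equation}

A {\bf star product} on $(M,\omega)$ is an associative $\R[[\hbar]]$-bilinear product $\star$ on $\mathcal C^\infty(M)[[\hbar]]$ with unit $1$, given by a series of bidifferential operators, such that
$$f\star g=fg+O(\hbar),\qquad [f,g]_\star:=f\star g-g\star f=\hbar\{f,g\}+O(\hbar^2).$$
Let $T=\id+\hbar T_1+\cdots$ be a series of differential operators with $T1=1$. We write $T\cdot\star$ for the star product $(f,g)\mapsto T(T^{-1}f\star T^{-1}g)$, and call $T$ an {\bf equivalence} from $\star$ to $T\cdot\star$. If $T=\id+\hbar^mS$ with $m\geq1$, then
\begin{equation}\label{gauge}
T\cdot\star=\star-\hbar^m\,bS+O(\hbar^{m+1}),
\end{equation}
where $bS(f,g)=f\,Sg-S(fg)+g\,Sf$ is the Hochschild coboundary.

\subsection{Fedosov's recursion}
A torsion-free connection $\nabla$ determines a symplectic connection $\nabla^\omega=\nabla+A$ by
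\begin{equation}\label{conn}
\omega(A(v,w),z)=\tfrac13(\nabla_v\omega)(w,z)+\tfrac13(\nabla_w\omega)(v,z).
\end{equation}
Sections of the Weyl bundle are formal series $a(x,y,\hbar)$ with $y\in T_xM$. They are multiplied by the fibrewise Moyal product $\circ$, and graded by $\deg y=1$, $\deg\hbar=2$. Let $\partial$ be the covariant exterior derivative of $\nabla^\omega$. Let $R$ be its curvature, that is, the 2-form quadratic in $y$ with $\partial^2=\hbar^{-1}[R,\cdot\,]$. Put $\delta=dx^i\wedge\partial/\partial y^i$. Let $\delta^{-1}$ act on $q$-forms of degree $l$ in $y$ as $(l+q)^{-1}y^i\,i_{\partial/\partial x^i}$, and as $0$ if $l=q=0$. By induction on the degree, the equations
\begin{equation}\label{rec}
r=\delta^{-1}\big(R+\partial r+\hbar^{-1}r\circ r\big),\qquad
\tau f=f+\delta^{-1}\big(\partial\tau f+\hbar^{-1}[r,\tau f]\big)
\end{equation}
determine a 1-form $r$ of degree at least $3$, and a section $\tau f$ for each function $f$.

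Fedosov's theorem (\cite[\S3]{Fed94}, \cite[\S5.2]{Fed96}) states that $\tau f$ is the only section that equals $f$ at $y=0$ and is annihilated by $D=\partial-\delta+\hbar^{-1}[r,\cdot\,]$, and that
$$(\tau f\circ\tau g)|_{y=0}=\sum_{j\geq0}\hbar^j\,C_j(\omega,\nabla)(f,g)$$
is a star product, with $C_1(\omega,\nabla)=\frac12\{\,,\}$. By (\ref{conn}) and (\ref{rec}), the coefficients of $C_j(\omega,\nabla)$ in a chart are universal polynomials in the entries of $\omega^{-1}$, the entries of $\omega$, the Christoffel symbols of $\nabla$, and their derivatives.

\subsection{Formal data}
A {\bf formal symplectic form} on $(M,\omega)$ is a series $\Omega=\omega+\hbar\omega_1+\cdots$ of closed 2-forms. A {\bf formal connection} is a torsion-free connection whose Christoffel symbols are formal series in $\hbar$. Such data can be substituted in the universal polynomials.

\begin{dfn}
The {\bf star product associated to} a formal symplectic form $\Omega$ and a formal connection $\nabla$ is
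$$\star_{\Omega,\nabla}=\sum_{j\geq0}\hbar^j\,C_j(\Omega,\nabla).$$
\end{dfn}
This is the product of \cite{BB01}. There one takes smooth paths $\Omega(t)$, $\nabla(t)$ with Taylor series $\Omega$, $\nabla$, forms Fedosov's product on each leaf $M\times\{t\}$, expands at $t=0$ and sets $t=\hbar$. By the chain rule, this amounts to the substitution above.

A {\bf formal diffeomorphism} is an operator $\Phi$ on formal functions, forms and connections of the following kind. Near each point, and modulo each power of $\hbar$, it is the Taylor series in $t=\hbar$ of $\varphi_t^*$, for a smooth family $\varphi_t$ of local diffeomorphisms with $\varphi_0=\id$. An example is $\exp(\hbar^k\mathcal L_Y)$ for $k\geq1$, which comes from the flow of the vector field $Y$ at time $t^k$. Any $\hbar$-adically convergent product of such operators is another.

Let $\hat M=M\times\R^2$, with coordinates $(s,p)$ on the plane. We put $\hat\Omega=\Omega+ds\wedge dp$, and write $\hat\nabla$ for the product of $\nabla$ with the flat connection. For a star product $\star$ on $M$, we write $\hat\star$ for its tensor product with the Moyal product of the plane.

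\begin{lem}\label{FED}
The product $\star_{\Omega,\nabla}$ is a star product on $(M,\omega)$, with the following properties.
\begin{enumerate}
\item[(i)] Its construction commutes with restriction to open sets and with diffeomorphisms. For a formal diffeomorphism $\Phi$, we have $\Phi\cdot\star_{\Omega,\nabla}=\star_{\Phi\Omega,\Phi\nabla}$.
\item[(ii)] $\star_{\hat\Omega,\hat\nabla}=\hat\star_{\Omega,\nabla}$.
\item[(iii)] If $\Omega'=\Omega+\hbar^k\alpha+O(\hbar^{k+1})$ with $k\geq1$, then
$$\star_{\Omega',\nabla}=\star_{\Omega,\nabla}-\tfrac12\hbar^{k+1}\alpha^\sharp+O(\hbar^{k+2}).$$
\end{enumerate}
\end{lem}
\Pf
Suppose first that the data do not depend on $\hbar$. The recursion (\ref{rec}) is local and intrinsic, so it commutes with restrictions and diffeomorphisms. On $\hat M$ the form $R$ is pulled back from $M$, and hence so is $r$. Thus $D$ is the sum of the operator $D$ of $M$ and the operator $d-\delta$ of the plane. For functions $f$ on $M$ and $u$ on $\R^2$, it follows that $\tau(fu)=(\tau f)\,u(s+y^s,p+y^p)$. This gives (ii).

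For formal data, truncate $\Omega$ and $\nabla$ at order $n$ and replace $\hbar$ by a real parameter $t$. On a relatively compact open set, and for small $t$, we get ordinary symplectic forms and connections. For these, Fedosov's product is associative and unital, commutes with each $\varphi_t^*$, and satisfies (ii). Expanding these identities in $t$ and setting $t=\hbar$ gives the same identities for $\star_{\Omega,\nabla}$ modulo $\hbar^{n+1}$, and $n$ is arbitrary.

In (iii), the term $C_0$ does not change, and $\hbar^jC_j$ changes by $O(\hbar^{j+k})$. So only $C_1$ matters. Inverting $\Omega'$ shows that the Poisson bracket changes by $-\hbar^k\alpha^\sharp+O(\hbar^{k+1})$.
\EPf

\section{The cylinder construction}

\subsection{Joining two star products}
The {\bf ends} of $\hat M$ are the open sets $U_0=\{s<1/3\}$ and $U_1=\{s>2/3\}$. We fix a smooth function $\chi(s)$ equal to $0$ on $U_0$ and to $1$ on $U_1$.

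\begin{dfn}
Let $\star_0$, $\star_1$ be star products on $(M,\omega)$. A star product $*$ on $(\hat M,\hat\omega)$ {\bf joins} them if it is invariant under translations in $p$ and equals $\hat\star_i$ on $U_i$ for $i=0,1$.
\end{dfn}

\begin{lem}\label{JOIN}
Two star products on $(M,\omega)$ are equivalent if and only if some star product joins them.
\end{lem}
\Pf
If $\star_1=T\cdot\star_0$, let $T$ act on functions on $\hat M$ through the variables of $M$. Then $\big(\id+\chi\,(T-\id)\big)\cdot\hat\star_0$ joins $\star_0$ and $\star_1$.

Conversely, suppose that $*$ joins them. Since $\partial_p$ is a derivation of $*$, its kernel $\mathcal B=\mathcal C^\infty(M\times\R)[[\hbar]]$ is a subalgebra. The Moyal product of functions independent of $p$ is their pointwise product. Hence, for $i=0,1$, the restriction $u\mapsto u|_{s=i}$ is a homomorphism from $\mathcal B$ to $(\mathcal C^\infty(M)[[\hbar]],\star_i)$.

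Consider the derivation of $*$ given by
$$Eu=\hbar^{-1}[u,p]_*=\partial_su+\hbar E_1u+\hbar^2E_2u+\cdots,$$
where the $E_j$ are differential operators. It preserves $\mathcal B$, because $\partial_p[u,p]_*=[\partial_pu,p]_*+[u,1]_*$. For $u=\sum\hbar^ku_k\in\mathcal B$ and $f=\sum\hbar^kf_k$, the conditions $Eu=0$ and $u|_{s=0}=f$ read
$$u_k=f_k-\int_0^s\big(E_1u_{k-1}+\cdots+E_ku_0\big)\,ds\qquad(k\geq0).$$
So there is a unique solution $u$ for each $f$, and we put $Tf=u|_{s=1}$. For $f\in\mathcal C^\infty(M)$ we have $u_0=f$. By induction, each $u_k$ is a differential operator applied to $f$, with coefficients smooth in $(x,s)$. Thus $T=\id+O(\hbar)$ is a series of differential operators, and $T1=1$.

If $u$ and $v$ are the solutions for $f$ and $g$, then $u*v$ is the solution for $f\star_0g$. Restricting it to $s=1$ gives $T(f\star_0g)=Tf\star_1Tg$.
\EPf

\subsection{A relative normal form}
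\begin{lem}\label{NF}
Let $*$ be a star product and $\nabla$ a formal connection on a symplectic manifold $N$. Let $U\subset N$ be open, possibly empty, and suppose that $*=\star_{\Theta,\nabla}$ on $U$ for a formal symplectic form $\Theta$ on $U$. Then $\Theta$ extends to a formal symplectic form $\Omega$ on $N$ such that $*$ is equivalent to $\star_{\Omega,\nabla}$.
\end{lem}
\Pf
We drop $\nabla$ from the notation and start with $\Omega$ equal to the symplectic form of $N$. We modify $*$ and $\Omega$ in steps $k=0,1,2,\ldots$, so that at the beginning of step $k$:
\begin{enumerate}
\item[(a)] $*=\star_\Omega+\hbar^{k+1}C+O(\hbar^{k+2})$ for some bidifferential operator $C$;
\item[(b)] on $U$, we have $*=\star_\Theta$ and $\Theta=\Omega+\hbar^k\theta+O(\hbar^{k+1})$ for some 2-form $\theta$.
\end{enumerate}
For $k=0$ this holds with $\theta=0$.

Both products in (a) are associative with unit $1$, so $C$ is a Hochschild cocycle vanishing on constants. By Proposition~\ref{HKR},
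$$C=-\tfrac12\alpha^\sharp+bS$$
for a 2-form $\alpha$ and a differential operator $S$ with $S1=0$, where $S$ vanishes on every open set on which $C$ is a bivector field.

On $U$ we have $C=-\frac12\theta^\sharp$. This is Lemma~\ref{FED}(iii) if $k\geq1$, and both sides are zero if $k=0$. Hence $S=0$ and $\alpha=\theta$ on $U$.

Next, $\alpha$ is closed. Indeed $bS$ is symmetric, so
$$[f,g]_*-[f,g]_{\star_\Omega}=-\hbar^{k+1}\alpha^\sharp(f,g)+O(\hbar^{k+2}).$$
Both commutators begin with $\hbar\{f,g\}$, so $\alpha=0$ if $k=0$. If $k\geq1$, subtract their Jacobi identities. The coefficient of $\hbar^{k+2}$ says that the right-hand side of (\ref{dalpha}) vanishes, so $d\alpha=0$.

Now replace $*$ by $(\id+\hbar^{k+1}S)\cdot *$, and $\Omega$ by $\Omega+\hbar^k\alpha$. By (\ref{gauge}) and Lemma~\ref{FED}(iii), condition (a) holds for $k+1$. So does (b), since $S=0$ and $\alpha=\theta$ on $U$. The forms and the composed equivalences converge $\hbar$-adically, and their limits are as required.
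\EPf

\section{Characteristic classes}
\begin{thm}\label{MAIN}
Let $(M,\omega)$ be a symplectic manifold, compact or not. Let $\Omega_0,\Omega_1$ be formal symplectic forms and $\nabla_0,\nabla_1$ formal connections on it. Put $\star_i=\star_{\Omega_i,\nabla_i}$.
\begin{enumerate}
\item The star products $\star_0$ and $\star_1$ are equivalent if and only if $[\Omega_0]=[\Omega_1]$ in $H^2(M)[[\hbar]]$.
\item Every star product on $(M,\omega)$ is equivalent to $\star_{\Omega,\nabla_0}$ for some formal symplectic form $\Omega$.
\item If $[\Omega_0]=[\Omega_1]$, there is a formal diffeomorphism $\Phi$ with $\Phi\Omega_1=\Omega_0$. Every such $\Phi$ is an equivalence from $\star_{\Omega_1,\nabla_1}$ to $\star_{\Omega_0,\Phi\nabla_1}$.
\end{enumerate}
\end{thm}
\Pf
1. Give $\hat M$ the formal connection $\nabla=(1-\chi)\hat\nabla_0+\chi\hat\nabla_1$.

Suppose that $\Omega_1-\Omega_0=d\beta$. We may take $\beta=O(\hbar)$. Then
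$$\Omega=\hat\Omega_0+d(\chi\beta)$$
is a formal symplectic form on $(\hat M,\hat\omega)$. The pair $(\Omega,\nabla)$ is invariant under translations in $p$, and equals $(\hat\Omega_i,\hat\nabla_i)$ on $U_i$. By Lemma~\ref{FED}(i) and (ii), the product $\star_{\Omega,\nabla}$ joins $\star_0$ and $\star_1$. By Lemma~\ref{JOIN} they are equivalent.

Conversely, suppose that they are equivalent. By Lemma~\ref{JOIN}, some star product $*$ joins them. By Lemma~\ref{FED}(i) and (ii), we have $*=\star_{\hat\Omega_i,\nabla}$ on $U_i$. Lemma~\ref{NF}, with $U=U_0\cup U_1$, gives a closed formal 2-form $\Omega$ on $\hat M$ that equals $\hat\Omega_i$ on $U_i$. Its pull-backs by the homotopic maps $x\mapsto(x,0,0)$ and $x\mapsto(x,1,0)$ are $\Omega_0$ and $\Omega_1$. Hence $[\Omega_0]=[\Omega_1]$.

2. This is Lemma~\ref{NF} with $U=\emptyset$.

3. We use Moser's argument \cite{Mos65} order by order, starting from $\Phi=\id$ and $k=1$. Suppose that $\Phi\Omega_1-\Omega_0$ is exact and equals $\hbar^kd\beta_k+O(\hbar^{k+1})$. Define $Y$ by $i_Y\omega=-\beta_k$, and replace $\Phi$ by $\exp(\hbar^k\mathcal L_Y)\,\Phi$. By Cartan's formula, $\Phi\Omega_1-\Omega_0$ remains exact and becomes $O(\hbar^{k+1})$. In the limit, $\Phi\Omega_1=\Omega_0$. The second assertion is Lemma~\ref{FED}(i).
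\EPf

Item 3 applies in particular to the Taylor series of any smooth Moser family, that is, one with $\varphi_0=\id$ and $\varphi_t^*\Omega_1(t)=\Omega_0(t)$. These are the families considered in \cite{BB01}. To arrive at a prescribed connection $\nabla_0$, one composes $\Phi$ with the equivalence from $\star_{\Omega_0,\Phi\nabla_1}$ to $\star_{\Omega_0,\nabla_0}$ given by item 1.

\begin{rmk}\label{TORUS}
{\rm
This last equivalence cannot be omitted in general. On the torus $(\R/2\pi\mathbb Z)^2$, let $\nabla$ be the standard flat connection, and put
$$\omega=dx^1\wedge dx^2,\qquad h=\cos x^1,\qquad\Omega=(1+\hbar h)\,\omega.$$
Then $[\Omega]=[\omega]$. Suppose that a formal diffeomorphism $\Phi$ is an equivalence from $\star_{\Omega,\nabla}$ to $\star_{\omega,\nabla}$, so that $\star_{\Phi\Omega,\Phi\nabla}=\star_{\omega,\nabla}$.

The terms in $\hbar^2$ give $\Phi\Omega=\omega+O(\hbar^2)$. The recursion (\ref{rec}) gives
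$$C_2(\omega,\nabla)(f,g)=\tfrac18\,\pi^{ab}\pi^{cd}\,(\nabla^\omega df)_{ac}\,(\nabla^\omega dg)_{bd},$$
where $\pi$ is the Poisson tensor. Write $\Phi(\nabla^\Omega)=\nabla+\hbar A+O(\hbar^2)$. The symmetric parts of the terms in $\hbar^3$ then give
$$\pi^{ab}\pi^{cd}\big(A^e_{ac}\,\partial_ef\,\partial_b\partial_dg+\partial_a\partial_cf\,A^e_{bd}\,\partial_eg\big)=0$$
for all $f$ and $g$, so $A=0$. Hence $\nabla^\Omega$ is flat modulo $\hbar^2$. But by (\ref{conn}),
$$\nabla^\Omega_vw=\nabla_vw+\tfrac\hbar3\big(dh(v)\,w+dh(w)\,v\big)+O(\hbar^2).$$
The curvature of this connection on $(\partial_1,\partial_2)$ sends $\partial_1$ to $\frac\hbar3(\partial_1^2h)\,\partial_2+O(\hbar^2)$, which is not zero modulo $\hbar^2$. So no such $\Phi$ exists.
}
\end{rmk}

\section{Appendix: Hochschild 2-cocycles}
The following is the degree two case of the differential Hochschild--Kostant--Rosenberg theorem \cite{Vey75,CGDW80}. We include a proof in order to justify its last clause. The method, which views symbols as polynomial group cocycles, is developed in all degrees in \cite{DESW24}.

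\begin{prop}\label{HKR}
Let $C$ be a bidifferential operator on a manifold that vanishes when either argument is constant and satisfies
$$f\,C(g,h)-C(fg,h)+C(f,gh)-C(f,g)\,h=0.$$
Then $C=B+bS$, where $B$ is a bivector field and $S$ is a differential operator with $S1=0$. One can choose $S$ to vanish on every open set on which $C$ is a bivector field.
\end{prop}
\Pf
Work in a chart, at a point $x$. The symbol $c(\xi,\eta)=e^{-(\xi+\eta)\cdot x}\,C(e^{\xi\cdot x},e^{\eta\cdot x})$ is a polynomial with $c(\xi,0)=0$ and
$$c(\eta,\zeta)-c(\xi+\eta,\zeta)+c(\xi,\eta+\zeta)-c(\xi,\eta)=0.$$
Put $a_j(\xi)=\frac{\partial c}{\partial\eta_j}(\xi,0)$. Differentiating in $\zeta_j$ at $\zeta=0$ gives
\begin{equation}\label{symb}
\frac{\partial c}{\partial\eta_j}(\xi,\eta)=a_j(\xi+\eta)-a_j(\eta).
\end{equation}
By the symmetry of second derivatives in $\eta$, the 1-form $a=\sum a_j\,d\xi_j$ has a translation-invariant, hence constant, differential. So there is a skew bilinear form $B$ for which $a-B(\xi,d\xi)$ is closed. By the Poincar\'e lemma,
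$$a=B(\xi,d\xi)-d\sigma,\qquad\text{where}\quad\sigma(\xi)=-\int_0^1\sum_j a_j(t\xi)\,\xi_j\,dt.$$
Integrating (\ref{symb}) from $\eta=0$ now gives
$$c(\xi,\eta)=B(\xi,\eta)+\sigma(\xi)+\sigma(\eta)-\sigma(\xi+\eta).$$
This says that $C=B+bS$, where $S$ is the operator with symbol $\sigma$. The polynomial $\sigma$ is smooth in $x$ and has no constant term. It vanishes wherever $c$ is skew and bilinear, since there $\sum_j a_j(\xi)\xi_j=c(\xi,\xi)=0$.

The bivector field $B$ is the skew part of $C$, so it is globally defined. Since $b(\rho S)=\rho\,bS$ for every function $\rho$, a partition of unity glues the local operators $S$ and preserves the vanishing property.
\EPf

\end{document}
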